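\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}

\title{\LARGE\bf On the limits of feedback stabilization\\ of many-body quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study measurement-based feedback for lattices of interacting open quantum systems driven by $k$ bounded control fields. We prove a square-root law: whatever is detected, and however the records are processed, an average of $n$ local observables stays within $O(\sqrt{k/n})$ of its value in an unmonitored copy of the system that receives the same input. The bound holds on every finite horizon from product states, and uniformly in time when the open-loop dynamics loses memory. Its order is optimal for all $k\le n$. It follows that, with self-adjoint measurement operators and Hamiltonian controls, holding a GHZ, Dicke or graph state against depolarizing noise of any fixed strength requires a number of controls proportional to the number of qubits. Even without noise, preparing any pure state from the maximally mixed state takes a time at least of order $\sqrt{n/k}$. We also design feedback laws showing that, for graph states under weak noise, one control per qubit is enough.
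\end{abstract}

\section{Introduction}
The state of a continuously monitored quantum system, given the measurement record, obeys a stochastic master equation~\cite{belavkin,bouten}. A non-demolition measurement drives this state towards a random eigenstate, and feedback can be used to choose which one. Global stabilization by such feedback was obtained for a spin-$\frac12$ in~\cite{vanhandel} and for a general angular momentum in~\cite{mirrahimi}. Liang, Amini and Mason~\cite{lam} then proved that a single scalar control stabilizes any eigenstate exponentially. As a further goal they proposed the stabilization of entangled states, such as Dicke and GHZ states, for use in quantum computing.

Much of this programme has since been carried out. There are results for general non-demolition measurements~\cite{cardona}, for GHZ states with one control Hamiltonian~\cite{lamghz}, for graph states~\cite{grigoletto}, for invariant subspaces~\cite{abp}, and for uncertain models and reduced filters~\cite{lamrobust,liangdong}. These theorems concern a system of fixed size. They leave open whether the speed and robustness of the stabilization survive when the number of subsystems grows. Scalability is often discussed as a problem of estimation, because the dimension of the filter grows exponentially; see the review~\cite{review}. We will show that an obstacle remains even with an exact filter and unlimited computing power.

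Several limitations of feedback are known. The thermodynamic bounds of~\cite{touchette,sagawa} involve the information acquired by the controller, which is extensive when all sites are monitored. The bounds of~\cite{qi,oconnor} express the competition between control and decoherence, and those of~\cite{friedman} count measurements rather than controls. Limits on the feedback cooling of atomic gases, including limited spatial resolution, are estimated in~\cite{mehdi}. The idea that one actuator does little for many particles is classical. It appears in stochastic cooling~\cite{vandermeer}, in collective ratchets~\cite{cao}, where a square-root dependence on information was found~\cite{caofeito}, and in mean-field limits of Markov decision processes~\cite{gast}. We know of no general bound in terms of the number of controls for interacting quantum systems in continuous time.

Our main contribution is such a bound, and it has the optimal order. Consider any open lattice system with finite-range interactions and $k$ bounded controls, each of which may act on all sites. Let $\rho_t$ be the conditional state under any causal feedback. Let $\sigma_t$ be the state of an unmonitored copy to which the same control signal is applied. Theorem~\ref{thm:main} states that every sum $O$ of $n$ normalized local observables satisfies
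\begin{equation*}
\log\E\exp\big(\lambda\,\Tr((\rho_t-\sigma_t)O)\big)\le K\,(k+\lambda^2n),\qquad\lambda\in\mathbb R .
\end{equation*}
Here $K$ is polynomial in the smaller of $t$ and the memory time of the system. It does not depend on the lattice size, the detectors or the controller. Thus feedback improves on open-loop control by at most $O(\sqrt{k/n})$ per site, and Proposition~\ref{prop:sharp} shows that this order is attained. For self-adjoint measurement operators and Hamiltonian controls, we deduce that stabilization under noise needs a number of controls proportional to $n$ (Corollary~\ref{cor:noise}). A second argument gives the same conclusion for noiseless stabilization in a size-independent time, for every pure target (Theorem~\ref{thm:time}).

The difficulty is that a continuous control signal can carry unboundedly many bits per unit time. Rounding the signal to a precision $h$ leaves an error of order $hn$ in $O$, which is far above $\sqrt{kn}$ unless $h$ is very small. We keep $h$ independent of $n$. The rounding error is itself a sum of local observables, of larger range and smaller amplitude, so it can be estimated by the very inequality being proved. This gives a convergent recursion over length scales.

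\paragraph{Notations}
We write $\mathbf 1$ for the identity matrix, $\mathds 1$ for indicator functions and $a^*$ for the adjoint of $a$. The symbol $\|\cdot\|$ denotes the operator norm of a matrix and the induced norm of a linear map on matrices. For Hermitian $a$ we set $\osc(a):=\min_{c\in\mathbb R}\|a-c\mathbf 1\|$. Distances in $\mathbb Z^d$ are measured in the maximum norm $|\cdot|$.

\section{System description}
Let $\Lambda\subset\mathbb Z^d$ be finite, with a copy of $\mathbb C^N$ at each site, and let $B(x,\ell):=\{y\in\Lambda:|y-x|\le\ell\}$. A matrix is \emph{supported} in $S\subset\Lambda$, and a linear map on matrices \emph{acts} on $S$, if it is the tensor product of an object on $S$ with the identity on $\Lambda\setminus S$. The \emph{plant} is given by the generator, in the Heisenberg picture,
\begin{equation}\label{eq:plant}
\G(u)=\sum_{x\in\Lambda}\G_x(u),\qquad \G_x(u)=\G_x(0)+\D_x(u),\qquad u\in\U,
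\end{equation}
where
\begin{itemize}
\item $\U\subset\mathbb R^k$ is compact and convex, and $k\ge1$ is the number of controls;
\item $\D_x(u)$ is linear in $u\in\mathbb R^k$, and the maps $\G_x(0)$ and $\D_x(u)$ act on $B(x,1)$, preserve Hermiticity and vanish on $\mathbf 1$;
\item for every $u\in\U$, the map $\G_x(u)$ is a Lindblad generator and $\|\G_x(u)\|\le\kappa$.
\end{itemize}
Any finite range reduces to range one by grouping sites. We put $\D(u):=\sum_x\D_x(u)$. The controls are \emph{Hamiltonian} if $\D_x(u)=i[H_x(u),\cdot\,]$ with $H_x(u)$ Hermitian. The plant is \emph{unital} if $\Tr(\G_x(u)a)=0$ for all $x$, all $a$ and all $u\in\U$. This is the case when the controls are Hamiltonian and the Lindblad operators are self-adjoint.

If some Lindblad operators $L_\alpha$ are monitored by homodyne detection with efficiencies $\eta_\alpha$, the conditional state satisfies
\begin{equation}\label{eq:sme}
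d\rho_t=\G(u_t)_*\rho_t\,dt+\sum_\alpha\sqrt{\eta_\alpha}\,\big(L_\alpha\rho_t+\rho_tL_\alpha^*-\Tr((L_\alpha+L_\alpha^*)\rho_t)\rho_t\big)\,dW^\alpha_t ,
\end{equation}
where $\G(u)_*$ is the dual of $\G(u)$ for the trace. The model of~\cite{lam} is the case of one site, with $L=\sqrt MJ_z$ and control Hamiltonian $J_y$. We will use only the following property of~\eqref{eq:sme}.

\begin{definition}
Fix a filtered probability space satisfying the usual conditions. A \emph{closed-loop process} consists of an adapted c\`adl\`ag process $\rho_t$ of density matrices, with deterministic $\rho_0$, and a progressively measurable process $u_t\in\U$, such that
\begin{equation*}
\Tr(\rho_ta)-\int_0^t\Tr(\rho_s\,\G(u_s)a)\,ds
\end{equation*}
is a martingale for every matrix $a$. Its \emph{replica} is the pathwise solution of
\begin{equation*}
\dot\sigma_t=\G(u_t)_*\sigma_t,\qquad\sigma_0=\rho_0 .
\end{equation*}
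\end{definition}
The definition covers photon counting, adaptive detection and joint detection of the fields emitted by different sites. It also covers controllers with memory, randomization, delays or a wrong model. The replica is random only through the control signal.

\section{Basic tools}
Rescaling time, we take $\kappa=1$ in all proofs up to Section~\ref{sec:design}.

\paragraph{Product rule}
Let $G_s$ be an adapted matrix-valued process which is bounded and Lipschitz in $s$, with deterministic bounds. Integration by parts shows that
\begin{equation}\label{eq:product}
\Tr(\rho_tG_t)-\int_{t_0}^t\Tr\big(\rho_s(\dot G_s+\G(u_s)G_s)\big)\,ds,\qquad t\ge t_0,
\end{equation}
is a martingale.

\paragraph{Coverings of the control space}
Set $|w|_c:=\max_x\|\D_x(w)\|$. Passing to a quotient of $\mathbb R^k$ if necessary, we may assume that this is a norm. The diameter of $\U$ is at most $2$. By comparison of volumes, any subset of a ball of radius $r$ contains a $\delta$-net with at most $(1+2r/\delta)^k$ points. Let $F$ be twice a $\frac12$-net of the unit ball. Each vector of the unit ball can be expanded as $\sum_{j\ge1}2^{-j}f_j$ with $f_j\in F$. Hence
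\begin{equation}\label{eq:F}
\#F\le5^k,\qquad |f|_c\le2\ \text{ for }f\in F,\qquad\{w:|w|_c\le1\}\subset\mathrm{conv}\,F .
\end{equation}

\paragraph{Open-loop evolution and memory time}
An \emph{open-loop signal} is a deterministic measurable function $v$ with values in $\U$. For $s\le t$ we write $\Phi^v_{s,t}a:=a(s)$, where $-\dot a(s)=\G(v_s)a(s)$ and $a(t)=a$. The map $\Phi^v_{s,t}$ is completely positive and fixes $\mathbf 1$, so it is a contraction. We denote by $\T_S$ the map that replaces the tensor factor on $S$ by its normalized trace times the identity.

\begin{definition}
The plant has \emph{memory time} $\tau\in(0,\infty]$ if
\begin{equation*}
\osc(\Phi^v_{s,t}a)\le\ell^d\,e^{1-(t-s)/\tau}\,\|a\|
\end{equation*}
for all open-loop signals $v$, all $s\le t$, all integers $\ell\ge1$ and all Hermitian $a$ supported in a ball of radius $\ell$.
\end{definition}
Every plant has memory time $\infty$. A finite memory time is a version, uniform in the signal, of the local rapid mixing studied in~\cite{cubitt}.

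\section{Preliminary results}
We begin with a Lieb--Robinson bound for Lindblad dynamics. Such bounds are well known~\cite{poulin,barthel}, and we prove the form needed here. Put
\begin{equation*}
\nu:=2e^25^d,\qquad\G^{z,R}(u):=\sum_{|x-z|\le R}\G_x(u).
\end{equation*}

\begin{lemma}\label{lem:LR}
Let $\kappa=1$, let $R\ge\ell$ be integers, and let $a$ be supported in $B(z,\ell)$ with $\|a\|\le1$. For an open-loop signal $v$, let $a(s)$ solve $-\dot a(s)=\G^{z,R}(v_s)a(s)$ with $a(t)=a$. Then $a(s)$ is supported in $B(z,R+1)$, its norm is at most $1$, and
\begin{align*}
\|(\G(v_s)-\G^{z,R}(v_s))a(s)\|&\le2(2R+5)^de^{\nu(t-s)-(R-\ell)},\\
\|\Phi^v_{s,t}a-a(s)\|&\le(2R+5)^de^{\nu(t-s)-(R-\ell)}.
\end{align*}
\end{lemma}
\begin{proof}
The claims on the support and the norm are clear. Let $f_y(r):=\|(\id-\T_{B(y,1)})a(t-r)\|$. Since $\G_y\T_{B(y,1)}=0$, we have $\|\G_ya(t-r)\|\le f_y(r)$. The terms $\G_x$ with $|x-y|>2$ commute with $\T_{B(y,1)}$ and generate contractions. Duhamel's formula therefore gives
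\begin{equation*}
f_y(r)\le f_y(0)+2\sum_{|x-y|\le2}\int_0^rf_x(r')\,dr'.
\end{equation*}
The function $f:=\max_ye^{|y-z|-\ell-1}f_y$ thus satisfies $f(r)\le2+\nu\int_0^rf$, so that $f(r)\le2e^{\nu r}$. Only the sites with $R<|y-z|\le R+2$ contribute to $(\G-\G^{z,R})a(s)$, which proves the first estimate. The second follows from the first by Duhamel's formula.
\end{proof}

The next lemma replaces convexity of the exponential, which fails for matrices.

\begin{lemma}\label{lem:tangent}
Consider at most $n$ disjoint sets of sites, indexed by $b$. Let $p_b$ and $p'_b$ be Hermitian matrices supported in the $b$-th set, with norms at most $r\le1/8$. Then, for every $S\in\mathbb R$,
\begin{equation*}
\sum_b(p'_b-p_b)\prod_{c\ne b}(\mathbf 1+p_c)\le S\prod_b(\mathbf 1+p_b)+e^{-S+9r^2n}\exp\Big(\sum_bp'_b\Big).
\end{equation*}
\end{lemma}
\begin{proof}
The matrices $z_b:=(\mathbf 1+p_b)^{-1/2}(p'_b-p_b)(\mathbf 1+p_b)^{-1/2}$ commute and have norms at most $3r$. We have $z\le S+e^{z-S}$ for all real $z$, and
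\begin{equation}\label{eq:scalar}
1+z\le e^z\le e^{z^2}(1+z)\qquad\text{for }|z|\le1/2 .
\end{equation}
Hence $\sum_bz_b\le S\mathbf 1+e^{-S+9r^2n}\prod_b(\mathbf 1+z_b)$. Multiply on both sides by $\prod_b(\mathbf 1+p_b)^{1/2}$. The last product becomes $\prod_b(\mathbf 1+p'_b)$, which is at most $\exp(\sum_bp'_b)$.
\end{proof}

We now show that depolarizing noise gives a finite memory time, however weak it is compared with the interactions. The entropy decay used in the proof is known~\cite{aharonov,muller}.

\begin{proposition}\label{prop:memory}
Suppose that $\G_x(u)=\G'_x(u)+\gamma(\T_{\{x\}}-\id)$, where the $\G'_x$ form a unital plant and $0<2\gamma\le\kappa$. Then the plant has a memory time $\tau\le C\gamma^{-1}\log(\kappa/\gamma)$, where $C$ depends only on $d$ and $N$.
\end{proposition}
\begin{proof}
Let $a$ be Hermitian and supported in $B(z,\ell)$, with $\|a\|\le1$. Put $r=t-s$ and $R=\ell+\lceil(\nu+1)r\rceil$. Consider the auxiliary plant that keeps $\G_x$ for $|x-z|\le R$, keeps only the depolarizing term for $|x-z|=R+1$, and has no other terms. It acts on the $m\le(2R+3)^d$ sites of $B(z,R+1)$.

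Let $\mathsf h(\rho)$ be the relative entropy of a state $\rho$ on these sites with respect to the maximally mixed state. Strong subadditivity and the chain rule give $\sum_x\mathsf h(\T_{\{x\}}\rho)\le(m-1)\mathsf h(\rho)$. Unital evolutions do not increase $\mathsf h$, and $\mathsf h$ is convex. Along the auxiliary evolution of a full-rank state we therefore have
\begin{equation*}
\dot{\mathsf h}\le\gamma\sum_x\big(\mathsf h(\T_{\{x\}}\rho)-\mathsf h(\rho)\big)\le-\gamma\,\mathsf h .
\end{equation*}
By Pinsker's inequality and continuity in the state, the auxiliary evolution of $a$ has oscillation at most $\sqrt{2m\log N}\,e^{-\gamma r/2}$.

The two plants have the same truncation $\G^{z,R}$. Applying Lemma~\ref{lem:LR} to both, we get
\begin{equation*}
\osc(\Phi^v_{s,t}a)\le\sqrt{2m\log N}\,e^{-\gamma r/2}+2(2R+5)^de^{-r}\le A\,\ell^de^{-\gamma r/4},
\end{equation*}
with $A=C\gamma^{-d}\ge e$. The oscillation is also at most $1$, so we may raise the right-hand side to the power $1/\log A$. This gives the memory time $\tau=4\gamma^{-1}\log A$.
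\end{proof}

\section{The square-root law}
In this section we compare a closed-loop process with its replica. Fix an integer $n\ge1$ and write $\Delta_t(a):=a-\Tr(\sigma_ta)\mathbf 1$.

An \emph{$\ell$-family} is a deterministic collection of at most $n$ pairs $(x_b,a_b)$ with the following properties. The sites $x_b\in\Lambda$ are at mutual distances greater than $2\ell$, and each $a_b$ is Hermitian, supported in $B(x_b,\ell)$ and of norm at most $1$. For $\lambda\ge0$, define
\begin{equation*}
\varphi_\ell(\lambda,t):=\sup\ \log\E\,\Tr\Big(\rho_t\exp\Big(\lambda\sum_b\Delta_t(a_b)\Big)\Big),
\end{equation*}
the supremum being over all $\ell$-families. Then $0\le\varphi_\ell(\lambda,t)\le2\lambda n$, and $\varphi_\ell$ is non-decreasing in $\lambda$ because the $a_b$ can be scaled down.

The following proposition bounds each scale by a small multiple of the next one. Its proof uses a corrector, as in the perturbed test function method~\cite{kushner}.

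\begin{proposition}\label{prop:step}
Let $\kappa=1$, $q=7^d$ and $\varepsilon\in(0,1)$. There is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $d$, with the following property. Let $\ell\ge C_\varepsilon$ be an integer, let $t\ge0$, and put $t_0=\max\{0,t-\ell/(2\nu)\}$. Assume that either
\begin{enumerate}
\item[(A)] $t_0=0$ and $\rho_0$ is a product state, or
\item[(B)] $t_0>0$ and the plant has a memory time $\tau$ with $\ell^de^{1-\ell/(2\nu\tau)}\le\varepsilon/2$.
\end{enumerate}
Then, for all $\lambda\ge0$,
\begin{equation}\label{eq:step}
\varphi_\ell(\lambda,t)\le C_\varepsilon\ell^{2d+3}k+328\,q^2\lambda^2n+2\varepsilon\sup_{t_0\le s\le t}\varphi_{3\ell}(3q\lambda,s).
\end{equation}
\end{proposition}
\begin{proof}
Put $V=(7\ell)^d$, which bounds the number of sites in a ball of radius $3\ell$, and $h=\varepsilon/(100\,\ell V^2)$. We take $C_\varepsilon$ so large that $\ell\ge5$ and $2\ell Ve^{-\ell/2}\le\varepsilon/2$. The proof has four steps.

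\medskip\noindent\textbf{Step 1: Separating the sites and rounding the control.}
In an $\ell$-family, at most $q$ of the sites $x_b$ lie within distance $6\ell$ of a given one, itself included. This follows by comparing the volumes of cubes of radii $\ell$ and $7\ell$. The family thus splits into $q$ classes in which all distances exceed $6\ell$. The partial sums $Y_1,\dots,Y_q$ of the $\Delta_t(a_b)$ over these classes commute, so $e^{\lambda\sum_jY_j}\le q^{-1}\sum_je^{q\lambda Y_j}$. It is therefore enough to prove, for families with distances greater than $6\ell$, that
\begin{equation}\label{eq:goal}
\log\E\,\Tr\big(\rho_te^{\lambda\sum_b\Delta_t(a_b)}\big)\le C_\varepsilon\ell^{2d+3}k+328\lambda^2n+2\varepsilon\varphi^*,
\end{equation}
where $\varphi^*:=\sup_{t_0\le s\le t}\varphi_{3\ell}(3\lambda,s)$. For $\lambda>1/48$ this follows from the bound $2\lambda n$, so let $\lambda\le1/48$.

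Divide $[t_0,t]$ into at most $\lceil\ell/h\rceil$ intervals of length at most $h$. Let $\mathcal V$ be the set of signals that are constant on these intervals, with values in a fixed $(h/\ell)$-net of $\U$. The net can be chosen so that
\begin{equation}\label{eq:count}
\log\#\mathcal V\le\lceil\ell/h\rceil\,k\log(1+4\ell/h)\le C'_\varepsilon\ell^{2d+3}k .
\end{equation}
For $v\in\mathcal V$, define
\begin{equation*}
\xi_s:=u_s-v_s,\qquad w_s:=\int_{t_0}^s\xi_r\,dr,\qquad\zeta_v:=\inf\{s\in[t_0,t]:|w_s|_c>3h\},
\end{equation*}
with $\inf\emptyset=\infty$. For every sample path, $\zeta_v=\infty$ for at least one $v\in\mathcal V$. Indeed, on each interval choose a point of the net closest to the average of $u$. Then $|w_s|_c\le(t-t_0)h/\ell+2h\le3h$.

\medskip\noindent\textbf{Step 2: A test observable.}
Fix $v\in\mathcal V$ and write $\G^b:=\G^{x_b,2\ell}$. Let $a_b(s)$ solve $-\dot a_b(s)=\G^b(v_s)a_b(s)$ with $a_b(t)=a_b$. Put $\chi(s):=\min\{1,(t-s)/h\}$. For $w,\xi\in\mathbb R^k$, define the deterministic Hermitian matrices
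\begin{align*}
\alpha_b(s,w)&:=a_b(s)-\chi(s)\D(w)a_b(s),\\
\beta_b(s,w,\xi)&:=\big(\G(v_s)-\G^b(v_s)\big)a_b(s)+\big((1-\chi(s))\D(\xi)-\dot\chi(s)\D(w)\big)a_b(s)\\
&\qquad+\chi(s)\big(\D(w)\G^b(v_s)-(\G(v_s)+\D(\xi))\D(w)\big)a_b(s).
\end{align*}
They are affine in each of $w$ and $\xi$ separately. Since $\G(u_s)=\G(v_s)+\D(\xi_s)$, differentiation gives
\begin{equation}\label{eq:corrector}
\Big(\frac d{ds}+\G(u_s)\Big)\alpha_b(s,w_s)=\beta_b(s,w_s,\xi_s).
\end{equation}

The matrix $\alpha_b$ is supported in $B(x_b,2\ell+3)$, and $\beta_b$ in $B(x_b,2\ell+5)\subset B(x_b,3\ell)$. At most $V$ local terms contribute to each generator in their definitions. By Lemma~\ref{lem:LR}, for $|w|_c\le6h$ and $|\xi|_c\le4$ we have
\begin{equation}\label{eq:norms}
\|\alpha_b\|\le2,\qquad\|\beta_b\|\le\mu(s):=2Ve^{-\ell/2}+36hV^2+10V\mathds 1_{\{s\ge t-h\}} .
\end{equation}
Our choice of $h$ ensures that $\int_{t_0}^t\mu\le\varepsilon/2+46h\ell V^2\le\varepsilon$.

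Now set
\begin{equation*}
p_b(s):=\lambda\Delta_s(\alpha_b(s,w_s)),\qquad G_s:=\prod_b(\mathbf 1+p_b(s)).
\end{equation*}
For $s\le\zeta_v$ we have $\|p_b(s)\|\le4\lambda$, so $G_s$ is positive. By~\eqref{eq:corrector} and the equation of the replica, the derivative of $\Tr(\sigma_s\alpha_b)$ is $\Tr(\sigma_s\beta_b)$. Moreover, no ball $B(x,1)$ meets the supports of two different $\alpha_b$. Hence $\G(u_s)$ obeys the Leibniz rule on this product, and
\begin{equation}\label{eq:drift}
\dot G_s+\G(u_s)G_s=\lambda\sum_b\Delta_s(\beta_b(s,w_s,\xi_s))\prod_{c\ne b}(\mathbf 1+p_c(s)).
\end{equation}

\medskip\noindent\textbf{Step 3: The drift is controlled by the next scale.}
For $(f,f')\in F\times F$, with $F$ as in~\eqref{eq:F}, put
\begin{equation*}
p'_b(s,f,f'):=\lambda\Delta_s\Big(\alpha_b(s,3hf)+\frac{\beta_b(s,3hf,2f')}{\mu(s)}\Big).
\end{equation*}
By~\eqref{eq:norms}, the arguments of $\Delta_s$, divided by $3$, form a $3\ell$-family. Therefore
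\begin{equation}\label{eq:next}
\|p'_b\|\le6\lambda\le1/8,\qquad\E\,\Tr\big(\rho_se^{\sum_bp'_b(s,f,f')}\big)\le e^{\varphi^*}.
\end{equation}

On the event $s<\zeta_v$, the vector $w_s$ is a convex combination of the $3hf$, and $\xi_s$ is a convex combination of the $2f'$. Average $p'_b-p_b$ over $(f,f')$ with the product of these weights. By separate affinity, the result is $\lambda\Delta_s(\beta_b(s,w_s,\xi_s))/\mu(s)$. We apply Lemma~\ref{lem:tangent} with $r=6\lambda$ to each pair $(f,f')$, average, and bound the weights by $1$ in the exponential term. With~\eqref{eq:drift}, this yields
\begin{equation}\label{eq:driftbound}
\dot G_s+\G(u_s)G_s\le\mu(s)\Big(SG_s+e^{-S+324\lambda^2n}\sum_{f,f'\in F}e^{\sum_bp'_b(s,f,f')}\Big).
\end{equation}

Choose $S:=\varphi^*+k\log25+324\lambda^2n$, and let $Z(s):=\E\,\Tr(\rho_{s\wedge\zeta_v}G_{s\wedge\zeta_v})$. By~\eqref{eq:product}, \eqref{eq:next}, \eqref{eq:driftbound} and the positivity of $G$,
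\begin{equation*}
Z(s)\le Z(t_0)+\int_{t_0}^s\mu(r)\,(SZ(r)+1)\,dr .
\end{equation*}
Gr\"onwall's inequality then gives $Z(t)\le(Z(t_0)+\varepsilon)e^{\varepsilon S}$.

\medskip\noindent\textbf{Step 4: The two endpoints.}
Since $w_{t_0}=0$, we have $p_b(t_0)=\lambda\Delta_{t_0}(a_b(t_0))$. In case (A), the state $\rho_0=\sigma_0$ is a product and the supports are disjoint, so $Z(t_0)=1$. In case (B), Lemma~\ref{lem:LR} gives
\begin{equation*}
\osc(a_b(t_0))\le\ell^de^{1-\ell/(2\nu\tau)}+Ve^{-\ell/2}\le\varepsilon .
\end{equation*}
Thus $\Delta_{t_0}(a_b(t_0))=\varepsilon\Delta_{t_0}(a'_b)$ for some $3\ell$-family $(x_b,a'_b)$. By~\eqref{eq:scalar} and Jensen's inequality for the concave function $y\mapsto y^\varepsilon$, we obtain $Z(t_0)\le e^{\varepsilon\varphi^*}$. In both cases $Z(t)\le2e^{\varepsilon(S+\varphi^*)}$.

At the other end $\chi(t)=0$, so $p_b(t)=\lambda\Delta_t(a_b)$. By~\eqref{eq:scalar}, $e^{\lambda\sum_b\Delta_t(a_b)}\le e^{4\lambda^2n}G_t$. The events $\{\zeta_v=\infty\}$ cover the sample space, and summing over them gives
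\begin{equation*}
\E\,\Tr\big(\rho_te^{\lambda\sum_b\Delta_t(a_b)}\big)\le2\,\#\mathcal V\,\exp\big(4\lambda^2n+\varepsilon(S+\varphi^*)\big).
\end{equation*}
Together with~\eqref{eq:count}, this proves~\eqref{eq:goal}.
\end{proof}

We can now state our main result.

\begin{theorem}[Square-root law]\label{thm:main}
There is a constant $C\ge1$, depending only on $d$, such that the following holds for every plant~\eqref{eq:plant} with memory time $\tau\in(0,\infty]$ and every closed-loop process. Let $I\subset\Lambda$ have $n$ sites, and let $O=\sum_{x\in I}o_x$, where $o_x$ is Hermitian, supported in $B(x,1)$ and of norm at most $1$. Put $D_t:=\Tr((\rho_t-\sigma_t)O)$.
\begin{enumerate}
\item[(i)] If $\rho_0$ is a product state, then for all $t\ge0$ and $\lambda\in\mathbb R$,
\begin{equation}\label{eq:main}
\log\E\,e^{\lambda D_t}\le K(k+\lambda^2n),\qquad K:=C\,(1+\kappa\min\{t,\tau\})^{2d+4}.
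\end{equation}
In particular, for every $\delta>0$,
\begin{equation}\label{eq:tail}
\E|D_t|\le3K\sqrt{kn},\qquad\mathbb P(\pm D_t\ge\delta n)\le\exp\Big(Kk-\frac{\delta^2n}{4K}\Big).
\end{equation}
\item[(ii)] If $\tau<\infty$, then for every initial state the same bounds hold for the upper limits of their left-hand sides as $t\to\infty$, with $K=C(1+\kappa\tau)^{2d+4}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing $O$ by $-O$, we may assume $\lambda\ge0$. Fix $\varepsilon$, depending only on $d$, such that $2\varepsilon\max\{3^{2d+3},9q^2\}\le1/2$. Below, $C'$ denotes constants depending only on $d$.

In case (i), set $\psi_\ell(\lambda):=\sup_{s\le t}\varphi_\ell(\lambda,s)$. If $t\le\tau$, take $\ell_0=\lceil\max\{C_\varepsilon,2\nu t\}\rceil$. Then (A) holds for all $\ell\ge\ell_0$ at all times up to $t$. If $t>\tau$, take $\ell_0=\lceil C'(1+\tau)\log(2+\tau)\rceil$. For $C'$ large, $\ell_0\ge C_\varepsilon$ and $\ell^de^{1-\ell/(2\nu\tau)}\le\varepsilon/2$ for all $\ell\ge\ell_0$, so at each time either (A) or (B) holds. In case (ii), take this second value of $\ell_0$ and set $\psi_\ell(\lambda):=\limsup_{s\to\infty}\varphi_\ell(\lambda,s)$. Only (B) is then needed.

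In all cases, Proposition~\ref{prop:step} gives, for $\ell\ge\ell_0$,
\begin{equation*}
\psi_\ell(\lambda)\le C_\varepsilon\ell^{2d+3}k+328q^2\lambda^2n+2\varepsilon\,\psi_{3\ell}(3q\lambda).
\end{equation*}
After $j$ iterations the remainder is at most $(2\varepsilon)^j\,2(3q)^j\lambda n$, which tends to zero. The other terms form two geometric series with ratios at most $1/2$. Hence
\begin{equation*}
\psi_{\ell_0}(\lambda)\le C'(\ell_0^{2d+3}k+\lambda^2n).
\end{equation*}

Split $I$ into its $m=(2\ell_0+1)^d$ residue classes modulo $2\ell_0+1$. Each class defines an $\ell_0$-family. By convexity of the scalar exponential and the inequality $e^{\Tr(\rho Y)}\le\Tr(\rho e^Y)$, we have $\log\E e^{\lambda D_t}\le\varphi_{\ell_0}(m\lambda,t)$. This is at most $C'\ell_0^{2d+3}(k+\lambda^2n)$, in case (ii) after taking the upper limit. Since $\ell_0^{2d+3}$ is at most a constant times $(1+\min\{t,\tau\})^{2d+4}$ in case (i), and $(1+\tau)^{2d+4}$ in case (ii), we obtain~\eqref{eq:main}.

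Finally, $e^{\lambda\E|D_t|}\le\E e^{\lambda D_t}+\E e^{-\lambda D_t}$ with $\lambda=\sqrt{k/n}$ gives the first bound in~\eqref{eq:tail}. Markov's inequality with $\lambda=\pm\delta/(2K)$ gives the second.
\end{proof}

For an open-loop signal $v$, let $\sigma^v_t$ be the mean state that it produces from $\rho_0$. Each realization of the replica is of this form, which gives the following consequence.

\begin{corollary}\label{cor:open}
In the setting of Theorem~\ref{thm:main}(i), every feedback satisfies
\begin{equation*}
\frac1n\,\E\,\Tr(\rho_tO)\ge\inf_v\frac1n\Tr(\sigma^v_tO)-3K\sqrt{k/n}.
\end{equation*}
\end{corollary}

\begin{remark}
Neither result assumes that the plant is unital, so both apply to feedback cooling in the presence of spontaneous emission or thermal baths. Also, $n$ counts the terms of $O$ and not the sites of $\Lambda$. Adding auxiliary sites therefore does not help, as long as $\kappa$ and $\tau$ are unchanged.
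\end{remark}

\section{Stabilization and the number of controls}
For a unital plant, open-loop control cannot move the maximally mixed state, so all the work must be done by feedback. We first derive lower bounds on the number of controls. We then design feedback laws that attain their orders in $k$ and $n$.

\subsection{Necessary conditions}
Let the target lie in the common kernel of orthogonal projectors $\Pi_x$, $x\in I$, with $\Pi_x$ supported in $B(x,1)$ and $\#I=n$. Define the \emph{defect density}
\begin{equation*}
\mathsf e(\rho):=\frac1n\sum_{x\in I}\Tr(\rho\Pi_x),
\end{equation*}
and let $\mathsf e_\infty$ be its value in the maximally mixed state. We write $X_x,Y_x,Z_x$ for the Pauli matrices at $x$. For a GHZ state on a chain, one can take $\Pi_x=(\mathbf 1-Z_xZ_{x+1})/2$, with $\mathsf e_\infty=1/2$. For a Dicke state, the projectors onto the singlets of neighbouring qubits give $\mathsf e_\infty=1/4$. For a graph state whose edges join neighbouring sites, the stabilizer generators give $\mathsf e_\infty=1/2$.

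\begin{corollary}\label{cor:noise}
Consider a unital plant with depolarizing noise of rate $\gamma>0$, as in Proposition~\ref{prop:memory}. Put $K=C(\kappa/\gamma)^{2d+5}$, with a suitable $C$ depending only on $d$ and $N$. For every initial state, every feedback and every $\delta>0$,
\begin{align*}
\liminf_{t\to\infty}\E\,\mathsf e(\rho_t)&\ge\mathsf e_\infty-3K\sqrt{k/n},\\
\limsup_{t\to\infty}\mathbb P\big(\mathsf e(\rho_t)\le\mathsf e_\infty-\delta\big)&\le\exp\Big(Kk-\frac{\delta^2n}{4K}\Big).
\end{align*}
In particular, keeping the mean defect density below $\mathsf e_\infty/2$ requires $k\ge\mathsf e_\infty^2\,n/(36K^2)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:memory}, the constant in Theorem~\ref{thm:main}(ii) is at most $K$. The maximally mixed state is stationary for every signal, so $|\mathsf e(\sigma_t)-\mathsf e_\infty|\le2e^{1-t/\tau}$ on every path. Apply the theorem to $O=\sum_x\Pi_x$. For the second bound, use it with $\delta'<\delta$ and let $\delta'\to\delta$.
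\end{proof}

Thus, when $k=o(n)$, the long-run fraction of time spent near the target is exponentially small in mean. This holds even if the system starts in the target state.

The next theorem needs no noise. It also applies to targets that cannot be recognized by local observables.

\begin{theorem}\label{thm:time}
Consider a unital plant with Hamiltonian controls on $n=\#\Lambda$ sites, and let $\rho_0=N^{-n}\mathbf 1$. For every feedback, every $t\ge0$ and every matrix $P\ge0$,
\begin{equation}\label{eq:time}
\E\,\Tr(\rho_tP)\le N^{-n}\,\Tr(P)\,\exp\big(C(1+\kappa t)\sqrt{kn}\big),
\end{equation}
where $C$ depends only on $d$ and $N$. Consequently, reaching mean fidelity $1/4$ with any pure state requires $1+\kappa t\ge c\sqrt{n/k}$, with $c=c(d,N)>0$.
\end{theorem}
\begin{proof}
In this proof $C$ denotes constants depending only on $d$ and $N$. For $k\ge n$, the bound follows from $\Tr(\rho_tP)\le\Tr(P)$. So let $h:=\sqrt{k/n}<1$.

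\medskip\noindent\textbf{Step 1: Rounding the control.}
Fix $u_*\in\U$ and a $1$-net, with at most $7^k$ points, of the ball of radius $3$ about $u_*$. Let $\mathcal V$ be the set of functions on $[0,t]$ that are constant on the intervals $[jh,(j+1)h)$, with values in this net. Then $\#\mathcal V\le7^{k(t/h+1)}$. These values may lie outside $\U$, but $\G(v_s)$ is still a unital Lindblad generator because the controls are Hamiltonian.

For $v\in\mathcal V$, put $\xi_s=u_s-v_s$ and $w_s=\int_0^s\xi_r\,dr$, so that $|\xi_s|_c\le5$. Let $\zeta_v:=\inf\{s\le t:|w_s|_c>6h\}$. On every path, $\zeta_v=\infty$ for some $v$. To see this, choose the value of $v$ on the $j$-th interval within distance $1$ of
\begin{equation*}
h^{-1}\Big(w_{jh}+\int_{jh}^{(j+1)h}u_r\,dr\Big).
\end{equation*}
By induction, this point lies in the ball and $|w_{jh}|_c\le h$ for all $j$. Hence $|w_s|_c\le6h$ for all $s$.

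\medskip\noindent\textbf{Step 2: A moving frame.}
Split $\Lambda$ into its $3^d$ residue classes modulo $3$. Within one class, the maps $e^{-\D_x(z)}$ act on disjoint sets. Let $\Theta(z)$ be the product of all these maps, ordered by class. It is the conjugation by a unitary circuit of depth $3^d$.

Put $R=2\cdot3^d+1$, and let $\mathcal K$ act on $B(x,1)$. In $\Theta(z)^{-1}\mathcal K\Theta(z)$, all factors cancel except at most $C$ of them. These act within $B(x,R)$, and each is an isometry at distance at most $|z|_c$ from $\id$. So $\Theta(z)^{-1}\mathcal K\Theta(z)-\mathcal K$ acts on $B(x,R)$ and has norm at most $C|z|_c\|\mathcal K\|$. The same is true for partial products of the circuit.

Fix $v\in\mathcal V$. Put $\chi(s)=\min\{1,(t-s)/h\}$, $z_s=\chi(s)w_s$ and $\Theta_s=\Theta(z_s)$. For $s<\zeta_v$ we have $|z_s|_c\le6h$ and $|\dot z_s|_c\le11$, and $\dot z_s=\xi_s$ if also $s<t-h$. Differentiate each factor of $\Theta_s$ by the formula $\frac d{ds}e^{-A}=-e^{-A}\int_0^1e^{rA}\dot Ae^{-rA}dr$. We obtain
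\begin{equation}\label{eq:frame}
\Theta_s^{-1}\dot\Theta_s+\Theta_s^{-1}\G(u_s)\Theta_s-\G(v_s)=\sum_x\mathcal E_x(s),
\end{equation}
where $\mathcal E_x(s)$ acts on $B(x,R)$, preserves Hermiticity, and differs from $\D_x(\xi_s-\dot z_s)$ by at most $Ch$ in norm.

The Choi matrix of $\T_{B(x,R)}$, as a map on this ball, is a positive multiple of the identity, and the dimension of the ball is bounded. Hence $g(s)\T_{B(x,R)}-\mathcal E_x(s)$ is completely positive for the deterministic function
\begin{equation*}
g(s):=C\big(h+\mathds 1_{\{s\ge t-h\}}\big).
\end{equation*}

\medskip\noindent\textbf{Step 3: A supermartingale.}
Let $P_s$ solve
\begin{equation*}
-\dot P_s=\Big(\G(v_s)+g(s)\sum_x\T_{B(x,R)}\Big)P_s,\qquad P_t=P .
\end{equation*}
Then $P_s\ge0$, and unitality gives $\Tr(P_0)=e^{n\int_0^tg}\,\Tr(P)\le e^{Cnh(1+t)}\Tr(P)$.

The process $G_s:=\Theta_sP_s$ is positive, with $G_0=P_0$ and $G_t=P$. By~\eqref{eq:frame}, for $s<\zeta_v$,
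\begin{equation*}
\dot G_s+\G(u_s)G_s=\Theta_s\sum_x\big(\mathcal E_x(s)-g(s)\T_{B(x,R)}\big)P_s\le0 .
\end{equation*}
Thus $\Tr(\rho_sG_s)$, stopped at $\zeta_v$, is a non-negative supermartingale, and
\begin{equation*}
\E\big(\mathds 1_{\{\zeta_v=\infty\}}\Tr(\rho_tP)\big)\le N^{-n}\Tr(P_0).
\end{equation*}
Summing over $v$ and using $k/h=nh=\sqrt{kn}$ proves~\eqref{eq:time}. The last assertion follows by taking for $P$ a projector of rank one.
\end{proof}

\begin{remark}
Exponential stability in mean is defined in~\cite{lam} by $\E\,d_B(\rho_t,\bar\rho)\le\alpha\,d_B(\rho_0,\bar\rho)e^{-\beta t}$, where $d_B\le\sqrt2$ is the Bures distance. For a pure target $\bar\rho$, the fidelity is at least $1-\sqrt2\,d_B$, so its mean exceeds $1/4$ at time $\beta^{-1}\log(3\alpha)$. Theorem~\ref{thm:time} therefore gives
\begin{equation*}
k\ge c^2n\,\big(1+\kappa\beta^{-1}\log(3\alpha)\big)^{-2}.
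\end{equation*}
The constants $\alpha$ and $\beta$ can be independent of $n$ only if $k$ is at least proportional to $n$.
\end{remark}

\subsection{Feedback controller design}\label{sec:design}
We first show that the order $\sqrt{k/n}$ is attained, already for copies of the two-level system of~\cite{lam}. Take $n$ non-interacting qubits. At each site, monitor $L_x=\sqrt MZ_x/2$ with efficiency $\eta\in(0,1]$, where $M>0$, and add depolarizing noise of rate $\gamma\ge0$. For $1\le k\le n$, divide the sites into groups $I_1,\dots,I_k$ of sizes at least $n/(2k)$. The control Hamiltonian is
\begin{equation*}
H(u)=\frac12\sum_{j=1}^ku_j\sum_{x\in I_j}Y_x,\qquad|u_j|\le1 .
\end{equation*}
We start from the maximally mixed state and take $O=\sum_xZ_x$. Then $\Tr(\sigma_tO)=0$ for every control.

\begin{proposition}\label{prop:sharp}
There is $c=c(\eta,M,\gamma)>0$ such that, for all $1\le k\le n$ and all $t\ge2$, some feedback achieves $\E\,\Tr(\rho_tO)\ge c\sqrt{kn}$.
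\end{proposition}
\begin{proof}
Set $u=0$ on $[0,t-1]$. The conditional state is then a product of diagonal states, whose Bloch coordinates $z_x$ satisfy
\begin{equation*}
dz_x=-\gamma z_x\,ds+\sqrt{\eta M}\,(1-z_x^2)\,dW^x,\qquad z_x(0)=0 .
\end{equation*}
They are independent and symmetric. Since $\frac d{ds}\E z_x^2\ge\eta M-2(\gamma+\eta M)\E z_x^2$, we have $\E z_x^2\ge c_1>0$ at all times $s\ge1$.

Let $S_j:=\sum_{x\in I_j}z_x(t-1)$ and $m_j:=\#I_j$. Then $\E S_j^2\ge c_1m_j$ and $\E S_j^4\le3m_j^2$. By H\"older's inequality, $\E|S_j|\ge c_1^{3/2}\sqrt{m_j/3}$.

On $(t-1,t]$, apply $u_j=\mathds 1_{\{S_j<0\}}$. Given the past at time $t-1$, the mean Bloch vector of a qubit in $I_j$ follows
\begin{equation*}
\dot y=-(\gamma+M/2)y+u_jz,\qquad\dot z=-\gamma z-u_jy ,
\end{equation*}
where $y$ is the component along $X$ and starts at zero. After one time unit, $z$ has been multiplied by a number $A_\gamma(u_j)$, with $A_\gamma(0)=e^{-\gamma}$. Moreover $|A_\gamma(1)|<e^{-\gamma}$, because $e^{2\gamma s}(y^2+z^2)$ has derivative $-Me^{2\gamma s}y^2$ and $y$ does not vanish identically. By the symmetry of $S_j$,
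\begin{equation*}
\E\,\Tr(\rho_tO)=\frac{A_\gamma(0)-A_\gamma(1)}2\sum_j\E|S_j|\ge c\sqrt{kn}.\qedhere
\end{equation*}
\end{proof}

For $\gamma>0$ the memory time is finite. Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} then show that the best mean polarization per site lies between two constant multiples of $\sqrt{k/n}$, uniformly in $k\le n$ and $t\ge2$.

We finally check that $k=n$ controls suffice for graph states. Take a graph on $\Lambda$ whose edges join sites at distance one, and put
\begin{equation*}
K_x=X_x\prod_{y\sim x}Z_y,\qquad\Pi_x=\frac{\mathbf 1-K_x}2 .
\end{equation*}
We monitor $L_x=\sqrt MK_x/2$ with efficiency $\eta$, use the Hamiltonian $\frac12\sum_xu_xZ_x$ with $|u_x|\le1$, and add depolarizing noise of rate $\gamma\ge0$. The feedback is periodic, with period $T+1$. During the first $T$ time units, $u_x=0$. During the last one, $u_x=1$ if the record of $K_x$ has decreased over the first stage, and $u_x=0$ otherwise.

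\begin{proposition}\label{prop:graph}
There are $C,c>0$, depending only on $d$, $\eta$ and $M$, such that for all $T\ge1$, all initial states and all $t\ge0$,
\begin{equation*}
\E\,\mathsf e(\rho_t)\le C\big(e^{-ct/T}+e^{-cT}+\gamma T\big).
\end{equation*}
For small $\gamma>0$, the choice $T=c^{-1}\log(1/\gamma)$ gives a long-run defect density $O(\gamma\log(1/\gamma))$, uniformly in $n$.
\end{proposition}
\begin{proof}
Conjugation by the controlled-$Z$ gates of all edges sends $K_x$ to $X_x$ and fixes $Z_x$. In this frame, the measurement and the control with index $x$ act on qubit $x$ alone. The noise can be realized by Pauli errors at independent Poisson times, and in the new frame an error at $y$ is a product of Pauli matrices on $B(y,1)$. Given the errors, each qubit together with its controller thus evolves autonomously. A given period contains an error affecting qubit $x$ with probability at most $3^d\gamma(T+1)$, independently of the past.

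Consider a period without such errors. In an eigenstate of $K_x$ with eigenvalue $\pm1$, the increment of the record over the first stage is Gaussian, with mean $\pm\sqrt{\eta M}\,T$ and variance $T$. Its sign is wrong with probability at most $e^{-\eta MT/2}$. For a general state and either sign, one diagonal entry of the unnormalized state after this stage is therefore at most $e^{-\eta MT/2}$. By positivity, the off-diagonal entries are at most $e^{-\eta MT/4}$ in modulus. So the first stage is a projective measurement of $K_x$, up to an error $Ce^{-\eta MT/4}$ in trace norm.

The second stage takes the eigenstate $K_x=-1$ to a state with defect probability $\theta=(1+A_0(1))/2<1$, with $A_0$ as in the previous proof. Let $\mathsf e_j$ be the defect probability at $x$ when the $j$-th period begins. We have shown that
\begin{equation*}
\mathsf e_{j+1}\le\theta\,\mathsf e_j+C\big(e^{-\eta MT/4}+\gamma T\big).
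\end{equation*}
At times inside the period, the same bound holds with $\theta$ replaced by $1$. Iterating gives the claim.
\end{proof}

By Corollary~\ref{cor:noise} and Proposition~\ref{prop:graph}, for each sufficiently small fixed noise rate, the least number of controls that holds such a graph state at low defect density is of exact order $n$.

\section{Conclusion and perspectives}
We have determined the order of the largest possible advantage of measurement-based feedback over open-loop control in a quantum lattice system. With $k$ bounded controls it is $\sqrt{k/n}$ per site. In the unital setting, both robust stabilization and stabilization in a size-independent time need a number of controls proportional to the size. Better detectors or filters cannot remove this requirement.

Our bounds assume finite-range Lindblad operators and controls of bounded amplitude. They do not cover non-local measurements, such as the product of all $X_x$ used in~\cite{lamghz}, nor direct feedback of a white-noise current, nor coherent feedback. We do not claim that the power $2d+4$ in Theorem~\ref{thm:main} or the time $\sqrt{n/k}$ in Theorem~\ref{thm:time} is optimal. It would be interesting to find the least ratio $k/n$ that allows stabilization as $\gamma\to0$, and to decide whether the square-root law persists when the controller is itself a quantum system.

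\end{document}
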